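# On the Complexity of Equitable Convex Subdivision

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of dividing the plane into $g$ convex regions, each containing $n$ of $gn$ given red points and $m$ of $gm$ given blue points. We give a Las Vegas algorithm with expected running time $O(N\log N)$ for all $g,n,m$, where $N=g(n+m)$. The previous bound was $N^{4/3}$ up to logarithmic factors, even for $g=3$.

We also prove a lower bound of $\Omega(N\log g)$. The worst-case randomized complexity in terms of $N$ is therefore $\Theta(N\log N)$.

## 1 Introduction

Imagine a territory with $gn$ red and $gm$ blue voters, to be divided into $g$ convex districts with $n$ red and $m$ blue voters in each. Such a division is called an *equitable subdivision*. Kaneko and Kano [11] conjectured that the voters can always be grouped in this way. This was proved independently by Bespamyatnikh, Kirkpatrick and Snoeyink [2], by Ito, Uehara and Yokoyama [10], and by Sakai [16]. How quickly can the districts be found? Throughout, $h=n+m$ and $N=gh$.

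For $g=2$ this is the ham-sandwich problem, which Lo, Matoušek and Steiger [12] solve in linear time. Repeated bisection then takes $O(N\log g)$ time when $g$ is a power of two.

For other $g$, lines do not suffice, and one also needs cuts by three rays from a common apex. The algorithm of [2] finds these by traversing levels in line arrangements. Its running time is $N^{4/3}$ up to logarithmic factors, the exponent coming from Dey's bound on $k$-sets [7]. Later papers have treated variants of the problem [1, 4], but we know of none that lowers this exponent. A recent preprint [15] reduces the exponent for halving lines by an unspecified constant. However, a level can have $Ne^{\Omega(\sqrt{\log N})}$ vertices [17], so no worst-case bound on levels can lead to a running time of $N\operatorname{polylog}N$.

We obtain three results: 1) a cut into two or three equitable pieces of comparable sizes can be found in $O(N\log N)$ expected time, without any bound on $k$-sets; 2) the entire subdivision can be found within the same time; 3) $\Omega(N\log g)$ time is necessary. The main ideas are outlined below.

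**Computing the index at a random level:** As in [2], we label three-ray fans so that a Sperner-type argument guarantees a solution. We then search by divide and conquer, always keeping a region whose boundary has nonzero index. This method was used for Sperner's lemma by Friedl et al. [9] and for cake cutting by Deng, Qi and Saberi [6]. Its cost lies in evaluating the index along new boundaries.

A fan has five degrees of freedom and must satisfy four equations. We use the spare one to rotate the fan by a random number of points whenever a new boundary is drawn. An average level has linear size, an old observation used for instance in [13]. The rotation may change the index. In that case a solution lies in the surface swept out by the rotation, and we continue the search there.

**Removing the depth of the recursion:** Spending $O(N\log N)$ at every depth would cost an extra factor of $\log g$. As in [2], the sizes of the pieces are chosen by looking at the imbalance of vertical half-planes. We show that one of two favorable choices is always available.

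In the first, a constant fraction of the points goes to a piece that needs $2^i$ or $3\cdot2^i$ regions. Such a piece is handled almost entirely by bisection. In the second, one piece of the fan is a single region. We then confine the search to narrow strips, and the cut takes linear time apart from a term that sums to $O(N\log N)$ over the whole recursion.

## 2 Fans and Index

Let $P$ be the set of input points, with $n,m\ge1$. Let $\mathcal L$ consist of the lines through two points of $P$ and the vertical lines through one. We work on a real RAM with random bits and assume *general position*: no three points are collinear, no two have the same $x$-coordinate, and no three lines of $\mathcal L$ meet outside $P$.

The *excess* of $X\subseteq P$ is its number of red points minus $n|X|/h$. It is an integer when $h$ divides $|X|$, and it changes sign if the colors are exchanged. A *half-plane set* is a subset that a line separates strictly from the rest of $P$. An *equitable 2-cutting* or *3-cutting* divides the plane into two half-planes or three convex wedges, each containing a multiple of $h$ points with excess zero.

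A point $p$ is *generic* if it lies on no line of $\mathcal L$. For generic $p$, list $P$ clockwise around $p$ as $q_1,\dots,q_N$, starting from the downward ray. Thus the points to the left of $p$ come first. We say that $q_j$ has *position* $j$, and write $\theta_j$ for its clockwise angle from that ray. Extend the sequences by $q_{j+N}=q_j$ and $\theta_{j+N}=\theta_j+2\pi$.

When $p$ crosses a single line of $\mathcal L$, positions can change in only two ways:

- A *swap* occurs when $p$ crosses a line $qq'$ outside the segment $qq'$. The two points exchange adjacent positions.
- A *shift* occurs when $p$ passes directly above a point. All positions change by the same amount $\pm1$.

Fix positive multiples $A_L,A_T,A_R$ of $h$ with sum $N$, and put $B=\{0,A_L,A_L+A_T\}$. The *fan* $\Phi(p,k)$, with apex $p$ and *level* $k\in\mathbb Z$, has three parts. Part $L$ consists of the $A_L$ points following position $k$, part $T$ of the next $A_T$, and part $R$ of the next $A_R$. The six points $q_{k+b},q_{k+b+1}$, $b\in B$, are its *end points*.

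A part occupying positions $j+1,\dots,j+A$ is called

- *reflex* if $\theta_{j+A}-\theta_{j+1}>\pi$;
- *wide* if $\theta_{j+A+1}-\theta_j>\pi$;
- *flat* if it is wide but not reflex.

A *move* either changes the level by one or takes the apex across one line of $\mathcal L$. A *walk* is a sequence of moves.

**Proposition 1.**
*(a) A reflex part is the only wide part of its fan.*
*(b) A flat part is a half-plane set.*
*(c) If no part is reflex, three rays from the apex separate the parts into convex wedges.*
*(d) In a move, each part gains at most one point and loses at most one. A part that is reflex at one end of a move is wide at the other.*

The proof is given in Appendix A.1.

**Definition 1.** A fan is *terminal* if it has a flat part of excess at most zero, or if it has no reflex part and all three excesses are zero.

The *label* of a fan is its first wide part in the order $L,R,T$. If no part is wide, the label is its first part of largest excess. The *index* of a walk is the number of its moves from label $L$ to label $T$, minus the number from $T$ to $L$.

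**Lemma 1.** *A closed walk with nonzero index and no terminal fan changes the partition of $P$ at least six times.*

*Proof.* Write $F_i(X)$ for the excess of part $i$ of a fan $X$. Consider a move between fans $X$ and $Y$ with distinct labels $i$ and $j$.

We claim that $\max\{F_i(X),F_i(Y)\}\ge1$. If part $i$ of $X$ is flat, or if $X$ has no wide part, then $F_i(X)\ge1$ because $X$ is not terminal. Otherwise part $i$ is reflex in $X$, and hence wide in $Y$. It is not reflex in $Y$, since $Y$ would then have label $i$. So it is flat in $Y$, and $F_i(Y)\ge1$.

A move changes each excess by at most one, so $F_i(X)+F_i(Y)\ge1$. The same holds for $j$. The excesses of a fan sum to zero, so the third part has negative excess in $X$ or in $Y$.

In a closed walk, the net numbers of moves $L\to T$, $T\to R$ and $R\to L$ are equal. If the index is nonzero, every pair of labels therefore occurs in some move. Each $F_i$ then takes both a positive and a negative value, so its total variation is at least $4$. One move contributes $0$ or $2$ to the sum of the three variations. At least six moves must contribute. ∎

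### 2.1 Cells

Our trapezoids have vertical left and right sides, one of which may be a point. All trapezoids and segments of apexes are understood to be translated by the same vector $(\varepsilon^2,\varepsilon)$, where $\varepsilon>0$ is infinitesimal. Their corners are then generic, and their edges cross the lines of $\mathcal L$ one at a time. Comparisons involve polynomials of bounded degree in $\varepsilon$ and take constant time.

A *cell* is one of the following:

- a *floor* $\Delta\times\{k\}$, where $\Delta$ is a trapezoid;
- a *wall* $\Delta\times[k_1,k_2]$, where $\Delta$ is a segment. Its *height* is $k_2-k_1$.

The boundary of a cell is a closed walk. It consists of *level edges*, along which only the apex moves, and *rotation edges*, along which only the level changes. The index of the cell is the index of this walk. Indices of consistently oriented cells add, because a common edge is traversed in both directions.

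**Lemma 2.** *A cell of nonzero index contains a terminal fan.*

The proof, which decomposes the boundary into short cycles and applies Lemma 1, is in Appendix A.2.

## 3 Finding a Terminal Fan

We use linear-time selection and two other known results.

**Fact 1** ($\delta$-nets [5]). *For fixed $\delta>0$ and a finite planar set $U$, one can find in $O(|U|)$ time a subset $Q$ of constant size with the following property. Every Boolean combination of two half-planes that misses $Q$ contains fewer than $\delta|U|$ points of $U$.*

This covers sectors, double wedges and strips.

**Fact 2** (Brodal and Jacob [3]). *A planar set of at most $s$ points can be maintained under insertions and deletions in $O(\log s)$ amortized time, so that the tangents to its convex hull from an exterior point can be found in $O(\log s)$ time.*

The search will look only at the points that come close, in position, to one of the three cuts.

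**Definition 2.** Let $\Delta$ be a trapezoid or a segment, let $D\ge16$ be a power of $16$, and let $0\le k_2-k_1\le D$. Define the *window*
$$W=[k_1-D,k_2+D]+B+N\mathbb Z .$$
A *$D$-frame* for $\Delta\times[k_1,k_2]$ is a set $U\subseteq P$ of at most $50D$ points that contains

1. every point whose vertical line meets $\Delta$;
2. every point that has a position in $W$ for some generic $p\in\Delta$.

As $p$ moves in $\Delta$, a point outside $U$ never crosses the downward ray and never enters $W$. Hence, for $j\in W\cap[1,N]$, the set $\{q_1,\dots,q_j\}\setminus U$ is independent of $p$. It depends only on which of the at most four maximal intervals of $W\cap[1,N]$ contains $j$. We store with the frame the size and the number of red points of each of these sets.

Given a frame, an apex and a position $j\in W\cap[1,N]$, selection in $U$ yields $q_j$ and the number of red points among $q_1,\dots,q_j$ in $O(D)$ time. By sorting the points at the relevant positions, we obtain the index of a rotation edge of $w$ moves within the window in $O(D+w\log w)$ time.

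Level edges need more work. Call a level edge *recorded* if we have the sorted list of its moves between labels $L$ and $T$, with the partial sums of their signs. The index of any portion of it can then be found in $O(\log N)$ time.

**Lemma 3.** *Let $D\le N$. Suppose we are given a $D$-frame for $\Delta\times[k_1,k_2]$, a constant number of segments in $\Delta$, and an interval $I\subseteq[k_1-D/2,k_2+D/2]$ of at least $D/32$ integers. In $O(D\log D)$ expected time we can choose $k\in I$ and record all the segments at level $k$.*

*Proof.* Choose $k$ uniformly from $I$, and move $p$ along one of the segments. An *event* is a shift, or a swap involving an end point.

There are at most $|U|$ shifts. A swap that is an event takes place within $W$, so it involves two points of $U$. There are at most $\binom{|U|}2$ swaps between points of $U$, and their positions do not depend on $k$. Each is an event for $O(1)$ values of $k\in I$. The expected number of events is therefore
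$$O\bigl(|U|+|U|^2/|I|\bigr)=O(D).$$

We generate the events by the method of Edelsbrunner and Welzl [8]. Shifts are found by sorting $U$ by $x$-coordinate. Let $\ell$ be the line containing the segment. For each of the six end positions, with current occupant $q$, keep $U\setminus\{q\}$ in three structures of Fact 2:

- the points on $q$'s side of $\ell$ that precede $q$ clockwise within that half-plane;
- the points on that side that follow $q$;
- the points on the other side.

The line $pq$ separates the first two sets and turns about $q$ as $p$ moves. So the next swap of $q$ is given by a tangent from $q$ to one of their hulls. At a shift, the new occupant is a cyclic neighbor of $q$. It belongs to $U$ and is found by a tangent from $p$. Either event requires $O(1)$ queries and updates, and possibly a renaming of the three structures.

The excesses are updated in constant time per event, since only end points change parts. Between events, the label can change only when $p$ crosses one of the $O(1)$ lines through two end points. Initialization takes $O(D\log D)$ time, and each event takes $O(\log D)$ amortized time. ∎

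The next lemma shrinks the frame.

**Lemma 4.** *Let $256\le D\le N$ and $d=D/16$. Given a $D$-frame for $\Delta\times[k_1,k_2]$, we can divide $\Delta$ in $O(D)$ time into $O(1)$ trapezoids, or segments if $\Delta$ is a segment, with the following property. For every piece $\Delta'$ and every $[k_1',k_2']\subseteq[k_1-d,k_2+d]$ with $k_2'-k_1'\le d$, a $d$-frame for $\Delta'\times[k_1',k_2']$ can be computed in $O(D)$ time.*

We prove it in Appendix A.3. The algorithm maintains a cell $\Delta\times[k_1,k_2]$ of nonzero index, a $D$-frame for it, and records of its level edges.

**Algorithm 1.**

1. If $D=16$, find a terminal fan by exhaustive search and stop.
2. Put $d=D/16$ and divide $\Delta$ by Lemma 4.
3. If the cell is a floor at level $k$, use Lemma 3 to choose $k'\in[k+1,k+d]$ and record the edges of all pieces at level $k'$. The new cells are the floors $\Delta'\times\{k'\}$, and the walls $E\times[k,k']$ for the edges $E$ of pieces that lie on the boundary of $\Delta$.
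4. If the cell is a wall of height at most $d$, the new cells are the walls $\Delta'\times[k_1,k_2]$.
5. If it is a wall of greater height, split $k_1+1,\dots,k_2-1$ into consecutive blocks of $d/2$ integers, ignoring an incomplete last block. Use Lemma 3 to choose a level in each block and record $\Delta$ there. The new cells are obtained by cutting the walls $\Delta'\times[k_1,k_2]$ at these levels.
6. Compute the indices of the new cells. Continue with one of nonzero index and a $d$-frame for it.

**Theorem 1.** *Suppose we are given a cell of nonzero index, records of its level edges, and a $D$-frame with $D\le\max\{N,16\}$. Algorithm 1 finds a terminal fan. The expected time is $O(N+D\log D)$ for a floor, and*
$$O\bigl(N+w\log N\log(2N/w)\bigr)$$
*for a wall of height $w\le N$.*

*Proof.* With suitable orientations, the boundaries of the new cells sum to the boundary of the old cell. In Step 3 this holds because the edges at level $k'$ cancel, as do the rotation edges. So some new cell has nonzero index. All new walls have height at most $d$, and all new level edges are recorded or are portions of recorded edges. Lemma 4 supplies the frames, since a frame for $\Delta'\times[k_1',k_2']$ serves every cell contained in it.

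When $D=16$, the frame has at most $800$ points. The end points and excesses of a fan in the cell, and which of its parts are wide or reflex, depend only on its level and on the face containing its apex in the arrangement of the lines of $\mathcal L$ defined by $U$. There are $O(1)$ possibilities, and one is terminal by Lemma 2.

Any point of that face in $\Delta$ can serve as the apex in Proposition 1(b) and (c). Indeed, by continuity each part lies in the closed sector between its first and last points. Finally, in $O(N)$ time, we replace $\varepsilon$ by a real number small enough to keep every point on its side of the resulting line or rays.

A round creates $O(1)$ cells and takes $O(D\log D+\log N)$ expected time. Summing over the rounds gives the first bound.

If we start from a wall of height $w$, then Step 4 applies as long as $d\ge w$. There are $O(\log(2N/w))$ such rounds, and each costs $O(D+w\log w+\log N)$. Afterwards $D<16w$, so the remaining rounds cost $O(w\log N+\log^2N)$. This gives the second bound. ∎

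## 4 Equitable Cuttings and Sperner's Lemma

### 4.1 Cutting by a line

The following lemma is a form of the algorithm of Lo, Matoušek and Steiger [12], which extends that of Megiddo [14]. For completeness we prove it in Appendix A.4.

**Lemma 5.** *Let some of $N$ points in general position be marked, and let $0<A<N$ and $r$ be integers. For a direction $z$, let $H(z)$ be the set of the $A$ points farthest in direction $z$, whenever this set is unique. Suppose that $H(z)$ has at least $r$ marked points at one end of an arc of directions of length at most $\pi$, and at most $r$ at the other. Then a direction in the arc with exactly $r$ marked points can be found in $O(N)$ time.*

Marking the red points gives:

**Corollary 1.** *Given two half-plane sets of size $sh$, one with excess at least zero and one with excess at most zero, we can find an equitable 2-cutting with sizes $sh$ and $N-sh$ in $O(N)$ time.*

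### 4.2 Cutting by a fan

Write $M=A_T$. Let $L_0$ be the $A_L$ leftmost points, $R_0$ the $A_R$ rightmost points, and $S$ the remaining $M$. Let $\Delta_0$ be an axis-parallel rectangle with its top above $P$ and its bottom below $P$. Before the infinitesimal translation, its left and right sides pass through the rightmost points of $L_0$ and of $S$. The labels satisfy a Sperner-type boundary condition.

**Property 1.** *The boundary of $\Delta_0\times\{0\}$ has exactly one move between labels $L$ and $T$. It occurs on the top side, above the leftmost point of $S$. In particular, the index is $\pm1$.*

*Proof.* On the left side, $L$ consists of all points to the left of the apex, so it is wide. Likewise $R$ is wide on the right side. On the bottom side, $\theta_1-\theta_0>\pi$, so $L$ is wide. Thus label $T$ does not occur on these three sides.

On the top side, let $j$ be the number of points to the left of the apex. Then $\theta_{j+1}-\theta_j>\pi$. For $j=A_L$ the label is $L$. For $A_L<j<A_L+M$, a nonempty range as $M\ge2$, part $T$ is reflex and the label is $T$. For $j=A_L+M$, part $R$ is wide and $L$ is not, so the label is $R$. ∎

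**Theorem 2.** *If $A_L,A_R\ge N/5$, a terminal fan can be found in expected time*
$$O\bigl(N+M\log N\log(2N/M)\bigr).$$

*Proof.* Let $D_0\ge16$ be the least power of $16$ with $50D_0\ge N$. Then $D_0\le\max\{N,16\}$, and $P$ is a $D_0$-frame for every floor and every wall of height at most $D_0$. If $N<10^4M$, we apply Theorem 1 to $\Delta_0\times\{0\}$, whose edges are recorded by Property 1.

Now assume $N\ge10^4M$. Let $D$ be the least power of $16$ greater than $M$. Then $D\le16M$ and $A_L,A_R\ge125D$. We will replace $\Delta_0\times\{0\}$ by ten walls of height $O(M)$ and one floor with a $D$-frame.

*Three regions.* For a nonvertical line $\lambda$, let $\alpha(\lambda)$ count the points of $L_0$ below it, and let $\beta(\lambda)$ count the points of $R_0$ above it. Apply Lemma 5 to $L_0\cup R_0$, with $L_0$ marked, $A=A_R$ and $r=6D$, on the arc from leftward through downward to rightward. The numbers of marked points at the ends are $\min\{A_L,A_R\}>6D$ and $0$. We obtain a line $\lambda$ with $\alpha(\lambda)=\beta(\lambda)=6D$.

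When $\lambda$ is translated upward, $\alpha-\beta$ increases by one for each point of $L_0\cup R_0$ passed. At most two points are passed at once. By selection we can thus find parallels $\lambda^+$ above $\lambda$ and $\lambda^-$ below it, both avoiding $P$, such that
$$\alpha(\lambda^+)-\beta(\lambda^+)\in\{M,M+1\},\qquad \beta(\lambda^-)-\alpha(\lambda^-)\in\{2M,2M+1\}.$$
Since $D\ge M+1$, it follows that
$$\alpha(\lambda^+)\le7D,\quad \beta(\lambda^+)\ge5D,\quad \alpha(\lambda^-)\ge4D,\quad \beta(\lambda^-)\le8D.$$
Take $\Delta_0$ tall enough that both lines cross its vertical sides. They divide it into trapezoids $\Delta^+,\Delta^*,\Delta^-$, from top to bottom.

For a generic $p\in\Delta_0$, let $\mu$ be the parallel to $\lambda$ through $p$. After a small perturbation of $p$ within its face and trapezoid, $\mu$ avoids $P$. The points above $\mu$ occupy positions $u+1,\dots,v$, where $u$ is the number of points to the left of $p$ and below $\mu$. As $L_0$ is to the left of $p$ and $R_0$ is to its right,
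$$\alpha(\mu)\le u\le\alpha(\mu)+M,\qquad A_L+\beta(\mu)\le v\le A_L+M+\beta(\mu).$$

- On $\Delta^+$, use the level $k^+=\alpha(\lambda^+)$. Here $u\ge k^+$ and $v\le k^++A_L$. So the positions of $L$ include $u+1,\dots,v$, and $L$ is wide.
- On $\Delta^-$, use the level $k^-=\alpha(\lambda^-)+M$. Here $u\le k^-$ and $v\ge k^-+A_L+M$. So the positions of $R$ include $v+1,\dots,N+u$, and $R$ is wide.
- On $\Delta^*$, we have $u\ge4D$ and $v\ge A_L+5D$. Positions $D,\dots,4D$ are therefore held by points to the left of $p$ and below $\lambda^+$. Positions $A_L+D,\dots,A_L+M+4D$ are held by points to the right of $p$ and above $\lambda^-$.

By the first two items, label $T$ does not occur on the floors $\Delta^\pm\times\{k^\pm\}$. They have index zero, and their edges have empty records.

Let $U$ consist of $S$, the points of $L_0$ below $\lambda^+$, and the points of $R_0$ above $\lambda^-$. It has at most $16D$ points. By the third item it is a $D$-frame for $\Delta^*\times[2D,3D]$, and its stored counts can be computed at one apex in $O(N)$ time. Use Lemma 3 to choose $k^*\in[2D,3D]$ and record the edges of $\Delta^*\times\{k^*\}$.

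*The search.* With suitable orientations, the boundary of $\Delta_0\times\{0\}$ is the sum of the boundaries of these three floors and of ten walls. Eight walls join the outer edges of the floors to level $0$. The other two join level $k^*$ to the levels $k^\pm$ along $\lambda^\pm$.

All level edges of these cells are recorded, and each wall has height at most $7D\le112M\le D_0$. We compute all the indices in $O(N+M\log M)$ time. Either $\Delta^*\times\{k^*\}$ or one of the walls has nonzero index. Theorem 1, with the frame $U$ for the floor or $P$ for a wall, gives the stated bound. ∎

By Proposition 1 and Corollary 1, we obtain:

**Corollary 2.** *Suppose that $A_L,A_R\ge N/5$, and that for each of the sizes $A_L,A_T,A_R$ we know a half-plane set of that size with excess at least zero. Within the time bound of Theorem 2, we can find either an equitable 3-cutting with these sizes, or an equitable 2-cutting in which one piece has one of these sizes.*

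## 5 Complexity of Equitable Subdivision

Call an integer *regular* if it has the form $2^i$ or $3\cdot2^i$. For odd $g\ge3$, let $a$ be the least regular integer greater than $g/4$, and put $c=g-2a$. Then
$$g/5\le a,c<g/2.$$
Indeed, for $g=3,5,7$ the pair $(a,c)$ is $(1,1)$, $(2,1)$, $(2,3)$. For $g\ge9$ we have $a\le3g/8$, because consecutive regular integers from $2$ onward have ratio at most $3/2$.

Let $e_s$ be the excess of the $sh$ leftmost points. The $sh$ rightmost points then have excess $-e_{g-s}$.

**Algorithm 2.** If $g=1$, stop. Otherwise find an equitable cutting as follows, and recurse on the points of each piece.

1. If $g$ is even, apply Corollary 1 to the left and right halves of $P$.
2. If $g$ is odd, exchange the colors if necessary so that $e_1\ge0$, and distinguish two cases.
   - *Thick cut.* For each $s\in\{a,c\}$, we have $e_s\le0$ or $e_{g-s}\ge0$. Exchange the colors and apply Corollary 2 with $(A_L,A_T,A_R)=(ah,ch,ah)$.
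   - *Thin cut.* For some $s\in\{a,c\}$, we have $e_s>0>e_{g-s}$. By bisection find $x$ with $s\le x<g-s$ and $e_x\ge0\ge e_{x+1}$. Put $y=g-1-x$ and apply Corollary 2 with $(A_L,A_T,A_R)=(xh,h,yh)$.

**Theorem 3.** *Algorithm 2 computes an equitable subdivision in $O(N\log N)$ expected time.*

*Proof.* We first check the hypotheses of Corollary 2. In a thick cut, the case condition gives half-plane sets of sizes $ah$ and $ch$ whose excesses are at least zero after the exchange. In a thin cut, the $h$ leftmost, $xh$ leftmost and $yh$ rightmost points have excess at least zero, and $x,y\ge s\ge g/5$.

Each final region is the intersection of the convex pieces on its path in the recursion tree. The regions are therefore convex and cover the plane with disjoint interiors. Each contains $h$ points with excess zero.

Let $g_t$ be the number of regions required at a node $t$ of the tree. Every child of $t$ requires at most $4g_t/5$ regions, with one possible exception: a thin cut may return a 2-cutting into $1$ and $g_t-1$ regions. In that case $g_t-1$ is even and is halved next. So along any path, $g_t$ falls by a constant factor every two steps, and the depth is $O(\log g)$. We divide the cost into three sums.

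*Linear terms.* The bisection for $x$ uses selection on a geometrically shrinking range of points, and takes $O(g_th)$ time. All terms of this order add up to $O(N\log g)$. Constructing the polygons takes $O(g\log g)$ time, since there are $O(g)$ nodes and each polygon has $O(\log g)$ sides.

*Thick cuts.* A thick cut costs $O(g_th\log N)$. Whatever its outcome, some child requires $a$ or $2a$ regions. This number is regular, and the child receives more than a quarter of the points. Charge $O(\log N)$ to each of its points. From a regular node onward, a path consists of bisections and at most one other cut, made when three regions remain. So no point is charged more than twice, and the total is $O(N\log N)$.

*Thin cuts.* Beyond its linear term, a thin cut costs $O(h\log N\log(2g_t))$. A path contains $O(1)$ nodes with $2^i\le g_t<2^{i+1}$, and each such node has at least $2^i$ leaves below it. Hence there are $O(g/2^i)$ such nodes. The total is
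$$O\Bigl(h\log N\sum_{i\ge0}(i+2)\,\frac g{2^i}\Bigr)=O(N\log N).\qquad∎$$

For the lower bound we allow any decision tree of bounded degree whose leaves specify the partition of the input points. This includes algebraic computation trees. A randomized algorithm is a distribution over correct trees.

**Theorem 4.** *For all $g\ge2$ and $n,m\ge1$, computing an equitable subdivision requires $\Omega(N\log g)$ expected time.*

*Proof.* Place the points in convex position, with the red points consecutive. Suppose a red point of one region lies between two red points of another along the red arc. The chord joining those two separates it from all blue points, so the two convex hulls meet, which is impossible. Thus every region contains a consecutive red block and, likewise, a consecutive blue block. These blocks can be matched without crossings in only one way, so the partition is unique.

Now present the points of each color in uniformly random order. As a partition of the input indices, the answer is uniformly distributed over
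$$\frac{(gn)!\,(gm)!}{g!\,(n!)^g\,(m!)^g}\ \ge\ (g!)^{h-1}$$
possibilities. Here we used $(gn)!/(n!)^g\ge(g!)^n$ and the same inequality for $m$. The expected depth of any correct tree is therefore $\Omega((h-1)\log g!)=\Omega(N\log g)$. ∎

**Corollary 3** (matching bound). *For every fixed $\delta>0$, the randomized complexity of equitable subdivision with $g\ge N^\delta$ is $\Theta(N\log N)$.*

## 6 Discussion and Conclusion

For small $g$ that is not a power of two, our bounds differ by the factor $\log N/\log g$. In particular, we do not know whether the case $g=3$ can be solved in linear time.

Randomness is used only to choose the level in Lemma 3. A deterministic $O(D\log D)$-time method for choosing a level with $O(D)$ events would make Theorem 3 deterministic.

## Appendix

### A.1 Proof of Proposition 1

(a) A reflex part is wide. The angle that determines whether another part is wide lies in the complement of the open sector spanned by the reflex part, so it is less than $\pi$.

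(b) For a flat part, the intervals $(\theta_j,\theta_{j+1})$ and $(\theta_{j+A}-\pi,\theta_{j+A+1}-\pi)$ intersect. A common angle gives a line through the apex that cuts off exactly this part.

(c) Choose one ray in each closed angular gap between consecutive parts, so that the largest of the three wedge angles is minimal. All three angles are positive, since every part has at least two points. Suppose that one is at least $\pi$. Then the other two are less than $\pi$. The part in the largest wedge spans less than $\pi$, so one of its two rays can be turned slightly inward. This contradicts minimality. All angles are therefore less than $\pi$, and we can move the rays into the open gaps. Finding them is a problem of constant size on the six end points.

(d) The first statement follows from the description of the moves. Suppose that $\theta_{j+A}-\theta_{j+1}>\pi$. A change of level replaces the part by the one starting one position earlier or later. That part is wide, because both $\theta_{j+A}-\theta_{j-1}$ and $\theta_{j+A+2}-\theta_{j+1}$ exceed $\pi$. A shift has the same effect on the parts.

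At any other crossing, the angles $\theta_i$ vary continuously and at most one gap between consecutive points closes. Hence $\theta_{j+A+1}-\theta_j>\pi$ at the crossing, and also just after it. ∎

### A.2 Proof of Lemma 2

By Lemma 1, it suffices to write the boundary as a sum of closed walks in the cell, each of which changes the partition at most four times.

The fans of a wall form a rectangular grid, with one column for each face of the arrangement of $\mathcal L$ met by $\Delta$, and one row for each level. The boundary is the sum of the squares of this grid, and each square has four moves.

The boundary of a floor is the sum of small loops around the vertices of the arrangement inside $\Delta$. A vertex outside $P$ lies on exactly two lines, so its loop has four moves.

On a small loop around $q\in P$, the other points keep their order from the downward ray, while $q$ runs once through the positions $1,\dots,N$. The partition changes only when $q$ swaps across one of the three cuts, or at the single shift. ∎

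### A.3 Proof of Lemma 4

Since $|U|\le800d$, Fact 1 gives a set $Q\subseteq U$ of constant size such that every sector, double wedge or strip missing $Q$ contains fewer than $d/2$ points of $U$.

Before the infinitesimal translation, cut $\Delta$ by the lines through two points of $Q$. Then cut it by the vertical lines through the points of $Q$ and through all resulting vertices. This gives $O(1)$ pieces.

Fix a piece $\Delta'$, and let $\overline{\Delta'}$ be its closed, untranslated copy. A line of $\mathcal L$ that meets $\Delta'$ also meets $\overline{\Delta'}$. We note three properties.

1. *At most $d$ points have a vertical line meeting $\Delta'$.* These points lie in $U$, and the open vertical strip spanned by $\overline{\Delta'}$ misses $Q$. Its boundary adds at most two points.
2. *At most two points of $Q$ lie in $\overline{\Delta'}$.* Each must lie on a boundary line of that strip. Call the other points of $Q$ *posts*.
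3. *For a post $r$, at most $d$ of the lines $rq$ with $q\in U\setminus\{r\}$ meet $\Delta'$.* The lines through $r$ that meet $\overline{\Delta'}$ form a double wedge. Its interior misses $Q$, since otherwise a line through two points of $Q$ would cut the piece. Its boundary adds at most two points.

Fix a corner $p_0$ of $\Delta'$. At $p_0$, any $d$ consecutive positions in $W$ are held by $d$ points of $U$, and these are exactly the points of $P$ in some sector. One of them is therefore in $Q$. By property 2 and $3d\le N$, any $3d$ consecutive positions in $W$ include a post.

For $b\in B$, put
$$[j_1,j_2]=[k_1'-d+b,\ k_2'+d+b].$$
Then $j_2-j_1\le3d$, and $W$ contains $[j_1-7d-1,\ j_2+7d+1]$. Choose posts $r^-$ and $r^+$ whose positions at $p_0$ lie in $[j_1-5d,\ j_1-2d)$ and $(j_2+2d,\ j_2+5d]$, respectively.

Move the apex along a straight segment from $p_0$ to any generic $p\in\Delta'$, perturbing $p$ within its face if necessary to avoid vertices. Follow the chosen occurrences of the two posts in the periodic sequence.

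By property 1, there are at most $d$ shifts. As long as a post is within $2d$ of its initial position, its neighbors have positions in $W$ and so belong to $U$. By property 3, it takes part in at most $d$ swaps during that time. Hence it never moves by more than $2d$.

Thus $r^-$ stays below position $j_1$ and $r^+$ stays above position $j_2$. A point with a position in $[j_1,j_2]$ at $p$ either lay between the posts at $p_0$, or has swapped with one of them. There are at most $13d$ points of the first kind. Those of the second kind are among the at most $2d$ points of $U$ given by property 3.

Let $U'$ consist of these points for the three values of $b$, together with the points of property 1. Then $|U'|\le3\cdot15d+d\le50d$, so $U'$ is a $d$-frame.

It is found by $O(1)$ selections and scans of $U$. To obtain its stored counts, use the old frame to count all points, and all red points, up to each required position at $p_0$, and subtract those in $U'$. The total time is $O(D)$. ∎

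### A.4 Proof of Lemma 5

As $z$ turns, $H(z)$ changes by exchanging one point at a time. So the required direction exists, and instances of constant size can be solved directly.

Otherwise put $d=\lceil N/10\rceil\ge4$. By Fact 1, choose $Q$ so that every strip or double wedge missing $Q$ contains fewer than $d/2$ points. Cut the arc at the directions perpendicular to lines through two points of $Q$, breaking ties by an infinitesimal rotation. By selection at the cuts, find a subarc that still satisfies the hypothesis.

Rank the points from farthest to nearest in direction $z$. On the subarc, a point of $Q$ changes order with at most $d$ others, because they lie in a closed double wedge whose interior misses $Q$. At one end of the subarc, any $d$ consecutive ranks include a point of $Q$.

If $A+2d\le N$, choose a point of $Q$ with rank in $(A+d,A+2d]$. Its rank stays above $A$. The later points that never change order with it are never in $H(z)$, and we delete them.

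If $A\ge2d$, choose a point of $Q$ with rank in $(A-2d,A-d]$. The earlier points that never change order with it are always in $H(z)$. We delete them and reduce $A$ and $r$ accordingly.

At most $6d$ points remain. The size decreases geometrically, so the total time is $O(N)$. ∎
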